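\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\PP{\mathbf{P}}
\def\CC{\mathbb{C}}
\def\QQ{\mathbb{Q}}
\def\ZZ{\mathbb{Z}}
\def\OO{\mathcal{O}}
\def\cA{\mathcal{A}}
\def\cM{\mathcal{M}}
\def\cZ{\mathcal{Z}}
\def\cV{\mathcal{V}}
\def\cW{\mathcal{W}}
\def\cT{\mathcal{T}}
\def\cK{\mathcal{K}}
\def\rk{\operatorname{rk}}

\begin{document}
\title{Families of theta divisors over an arbitrary base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By differentiating the Hodge bundle repeatedly, we show that the total space of any maximally varying family of theta divisors of simple $g$-dimensional abelian varieties is of general type, provided the base has dimension at most $g/(51(2+\log g))$. Nothing is assumed about the geometry of the base or the degenerate fibres. The bound is optimal up to a factor of order $\log g$.
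\end{abstract}

\maketitle

Let $Z$ be a complex projective variety of dimension $z\geq 1$ and let $A$ be an abelian variety of dimension $g$ over the function field $K=\CC(Z)$. We assume throughout that $A$ has \emph{maximal variation}, that is, its moduli map is generically finite. By the \emph{total space} of a variety over $K$ we mean any smooth projective complex variety with the same function field. When is the total space of a theta divisor $\Theta\subset A$ of general type?

If $\kappa(Z)\geq 0$, this is always so, by the additivity theorems of Viehweg, Kawamata and Koll\'ar \cite{Vi}, \cite{Ka2}, \cite{Ko}. These results say nothing over a uniruled base. Farkas and Verra \cite{FV1} proved that the universal theta divisor over $\cM_g$ is of general type exactly when $g\geq 12$. Since $\cM_g$ is now known to be uniruled for $g\leq 16$, see \cite{FV2}, their theorem provides five genera in which the variation of the theta divisor outweighs the negativity of the base. Their proof uses explicit effective divisors on the moduli space of curves.

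We show that this phenomenon occurs over \emph{every} base, as soon as the dimension of the fibres is somewhat larger than that of the base. This is our main result.

\begin{theorem}\label{main}
Let $A$ be a simple abelian variety over $K$ of maximal variation, and suppose that
\begin{equation}\label{range}
g\geq 51\, z\,(2+\log g).
\end{equation}
\begin{enumerate}
\item The total space of every geometrically irreducible ample divisor $\Theta\subset A$ is of general type.
\item The total space of $A$ has Kodaira dimension $z$, the largest value possible.
\end{enumerate}
\end{theorem}

The polarization, the singularities of $\Theta$ and the degenerations of $A$ are arbitrary, and no level structure is imposed. The theorem therefore applies to any family of simple Jacobians or Prym varieties in the range (\ref{range}). The second part bounds the dimension of an abelian fibration in terms of its base alone.

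\begin{corollary}\label{fibrations}
Let $X\to Z$ be a fibre space of maximal variation whose very general fibre is birational to a simple abelian variety of dimension $g$. Assume $\kappa(X)<z$, as is the case when $X$ is uniruled or has Kodaira dimension zero. Then $g<51z(2+\log g)$. In particular, $\dim X=O(z\log z)$.
\end{corollary}

Some inequality of the shape (\ref{range}) is necessary.

\begin{proposition}\label{example}
For every $g\geq 2$ there is a family of hyperelliptic curves of genus $g$ and maximal variation over a base of dimension $\lfloor g/2\rfloor$, whose generic Jacobian is simple and whose theta divisor has uniruled total space.
\end{proposition}

Thus the least dimension of a base over which Theorem \ref{main}(1) fails lies between a constant multiple of $g/\log g$ and $g/2$. We have not been able to decide whether the logarithm is needed, and we have not optimized the constant. Condition (\ref{range}) forces $g\geq 409$, so the theorem says nothing in small genus.

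\vskip 3pt

We now describe the proof. Let $\lambda$ be the nef and big Hodge class on a suitable model of $Z$. If $A$ has semistable reduction everywhere, one can compare $K_Z$ with $\lambda$ by bend and break \cite{MM}, because $\lambda$ has degree at least $g$ on any rational curve over which the family has no constant factor. This fails for general families. On the pencil $y^2=x^{2g+1}+sx+s$ the degree of $\lambda$ is only $g/(8g+4)$, and the positivity needed for Theorem \ref{main} comes from the two unstable fibres.

We therefore work on orbifolds $\cZ$ obtained by taking roots of the boundary divisors of $Z$. Besides $\lambda$, such an orbifold carries the Hodge class $\chi\geq\lambda$ of the N\'eron model. It also carries the \emph{conductor} $R$, the divisor whose coefficient along a boundary component with local monodromy $T$ is $\rk(T-1)$. The proof has three ingredients.

In Section 1 we use theta constants to show that $16\pi\chi-R$ is pseudoeffective. For semistable fibres this rests on the lower bound for the Faltings height by tropical moments due to de Jong and Shokrieh \cite{dJS}.

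In Section 2 we prove that the total space of $\Theta$ is of general type if $K_{\cZ}+\frac{g-1}{g+1}\chi$ is big for a suitable $\cZ$. Using the Gauss map for this purpose is the idea of \cite{FV1}. We replace their antiramification divisor by the ramification divisor, whose modular equation was studied in \cite{dJ}.

The third and principal ingredient, proved in Section 3, says that the tangent bundle of $\cZ$ is small compared with the conductor.

\begin{theorem}\label{slope}
Assume that $A$ is simple of maximal variation. For every orbifold $\cZ$ as above and every movable curve class $\alpha$ on $Z$,
$$\mu_{\alpha}^{\max}(T_{\cZ})\leq \frac{2+\log g}{g}\ R\cdot\alpha .$$
\end{theorem}

Over $\PP^1$, the Grothendieck--Ogg--Shafarevich formula gives $\deg R\geq 4g$. Theorem \ref{slope} is a substitute for this inequality over a base of any dimension, and its proof resembles the Wronskian proof of Fuchs' relation. We differentiate the Hodge bundle along the maximal destabilizing subsheaf of $T_{\cZ}$. Each differentiation raises the slope of all the new sections, whereas the poles it creates contribute at most $R$ in total. By a theorem of Campana and P\u{a}un \cite{CP} this subsheaf is an algebraic foliation, and this forces the derivatives to generate a whole summand of the local system.

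\section{Hodge classes and the conductor}

We choose $Z$ smooth, with a simple normal crossing divisor $D$ such that $A$ extends to an abelian scheme over $U=Z\setminus D$. We denote by $V$ the associated weight one variation of Hodge structure on $U$. For $\QQ$-divisor classes, $D_1\geq D_2$ means that $D_1-D_2$ is $\QQ$-linearly equivalent to an effective divisor. Since only first Chern classes matter, we freely discard closed subsets of codimension two.

Let $\cV$ be the Deligne extension of $V\otimes\OO_U$ whose residues have eigenvalues in $(-1,0]$, and let $F\subset \cV$ be the saturated extension of the Hodge bundle. We recall their description at a general point of a component $w=\{t=0\}$ of $D$. The local monodromy $T_w$ becomes unipotent after a base change $t=u^n$. Then $A$ acquires semiabelian reduction, and the canonical extension $F'$ of the Hodge bundle is the bundle of invariant differentials of the N\'eron model. Diagonalizing the action of $\mu_n$ on $F'$, we find a frame $s_1,\ldots,s_g$ of $F$ and rational numbers $\alpha_1,\ldots,\alpha_g\in[0,1)$ such that
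\begin{equation}\label{frame}
t^{\alpha_1}s_1,\ \ldots,\ t^{\alpha_g}s_g \quad\text{is a frame of } F'.
\end{equation}
The eigenvalues of $T_w$ are the $2g$ numbers $e^{\pm 2\pi i\alpha_j}$. Writing $\{\cdot\}$ for the fractional part, we set
$$a_w(m):=\sum_{j=1}^g\{m\alpha_j\},\qquad \lambda:=c_1(F)-\sum_w a_w(1)\,w .$$
On a cover with unipotent local monodromies, $\lambda$ becomes the usual Hodge class. It is nef, and it is big because the variation is maximal.

Given integers $m_w\geq 1$, let $\cZ\to Z$ be the root stack of index $m_w$ along each $w$. Its boundary component over $w$ has class $w/m_w$ and monodromy $T_w^{m_w}$. We define $\cV$ and $F$ on $\cZ$ by the same rule as on $Z$, and let $\chi$ be the first Chern class of $F$ on $\cZ$. As $\QQ$-divisor classes on $Z$,
\begin{equation}\label{classes}
K_{\cZ}=K_Z+\sum_w\frac{m_w-1}{m_w}\,w,\quad
\chi=\lambda+\sum_w\frac{a_w(m_w)}{m_w}\,w,\quad
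R=\sum_w\frac{\rk(T_w^{m_w}-1)}{m_w}\,w .
\end{equation}

\begin{proposition}\label{conductor}
The class $16\pi\chi-R$ is pseudoeffective.
\end{proposition}

Replacing $A$ by $(A\times A^{\vee})^4$ multiplies $\lambda$, $\chi$ and $R$ by $8$. By Zarhin's trick, we may thus assume for the rest of this section that $A$ is principally polarized.

Let $T$ be a local monodromy, acting on the symplectic lattice $H\cong\ZZ^{2g}$. Choose $n$ such that $T^n$ is unipotent and put $N=\frac1n(T^n-1)$, so that $N^2=0$. With the appropriate choice of sign, $q(x)=\pm\langle x,Nx\rangle$ is a positive definite rational quadratic form on the lattice $P=H/(H\cap\ker N)$. Its \emph{moment} is the mean square distance to the lattice,
$$I(T):=\int_{P_{\mathbb R}/P}\ \min_{p\in P}\,q(x+p)\ dx,$$
where $dx$ has total mass one. Note that $I(T^m)=mI(T)$. The next lemma is a geometric version of the inequality of \cite{dJS}. We include a proof.

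\begin{lemma}\label{moment}
The class $\lambda-\sum_w I(T_w)\,w$ is pseudoeffective.
\end{lemma}

\begin{proof}
For an even integer $\ell$, consider those theta constants $\theta[\epsilon]$, with $\epsilon\in \frac1\ell\ZZ^{2g}/\ZZ^{2g}$, which do not vanish identically along the period map. Let $M$ be their number. The omitted characteristics give $\ell$-torsion points on a theta divisor of any fixed fibre. Torsion points equidistribute, hence $M/\ell^{2g}\to 1$ as $\ell\to\infty$. By the transformation formula, the product of the $8\ell^2$-th powers of these $M$ functions is a non-zero section of $(\det F)^{\otimes 4\ell^2M}$ over $U$.

At a general point of $w$ and in a suitable symplectic basis, the period matrix is the sum of $\frac{\log t}{2\pi i}\,\mathrm{diag}(q,0)$ and a matrix holomorphic in a root of $t$. The corresponding normalized differentials form a frame of $F'$. The Fourier expansion shows that $\theta[\epsilon]$ has order at least $\frac12\min_{p\in P} q(\epsilon'+p)$ in $t$, where $\epsilon'$ is the component of $\epsilon$ in $P_{\mathbb R}/P$. The average of these numbers over the $M$ characteristics tends to $I(T_w)/2$. Therefore $\lambda\geq\sum_w\bigl(I(T_w)-o(1)\bigr)w$, and we pass to the limit.
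\end{proof}

\begin{lemma}\label{lattice}
Let $T=T_w^m$ and $a=a_w(m)$. Then
$$\rk(T-1)\leq 2\pi e\, I(T)+16\pi a.$$
\end{lemma}

\begin{proof}
Write $H_{\QQ}=H_1\oplus H_2$, where $H_1$ is the generalized eigenspace of $T$ for the eigenvalue $1$ and $H_2$ is its $T$-invariant complement. This decomposition is orthogonal for the symplectic form and for $q$. Let $p_1,p_2$ be the two projections, and set
$$r:=\rk(N_{|H_1}),\qquad \Delta:=\bigl|\det(1-T_{|H_2})\bigr|\in\ZZ_{\geq1}.$$
Then $\rk(T-1)=r+\dim H_2$. The inequalities $\log x\leq x-1$ and $|1-e^{\pm2\pi i\beta}|\leq 2\pi\beta$ give
\begin{equation}\label{logdelta}
\log\Delta\leq 4\pi a-\dim H_2 .
\end{equation}
We claim that
\begin{equation}\label{toric}
r\leq 2\pi e\,I(T)+4\log\Delta .
\end{equation}
The lemma follows from (\ref{logdelta}) and (\ref{toric}).

To prove the claim, we may assume $r>0$. Since $(T-1)^2p_2(H)=(T-1)^2H$ is contained in $H\cap H_2$, the group
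$$p_1(H)/(H\cap H_1)\cong p_2(H)/(H\cap H_2)$$
has order at most $\Delta^2$. On $H_1$ we have $N=T-1$. Hence the image of $H\cap H_1$ in $P$ is an integral lattice of rank $r$ and has covolume at least $1$. It follows that the orthogonal projection $P_1$ of $P$ to the span of this image has covolume at least $\Delta^{-2}$.

Orthogonal projection does not increase distances, so $I(T)$ is at least the second moment of the uniform distribution on the Voronoi cell of $P_1$. Among distributions with given second moment, the Gaussian has maximal entropy. Thus
$$-2\log\Delta\leq\log\mathrm{covol}(P_1)\leq \frac r2\,\log\frac{2\pi e\,I(T)}{r},$$
that is, $2\pi e\,I(T)\geq r\Delta^{-4/r}\geq r-4\log\Delta$.
\end{proof}

\noindent\emph{Proof of Proposition \ref{conductor}.}
By Lemma \ref{lattice} and (\ref{classes}), the divisor $R$ is bounded coefficientwise by $2\pi e\sum_w I(T_w)\,w+16\pi(\chi-\lambda)$. We conclude by Lemma \ref{moment}, since $\lambda$ is big and $2\pi e<16\pi$. \hfill$\Box$

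\section{The ramification of the Gauss map}

Let $X$ be the total space either of $A$ or of a geometrically irreducible ample divisor $\Theta\subset A$, where $g\geq 2$. We set
$$c:=1\ \text{ in the first case},\qquad c:=\frac{g-1}{g+1}\ \text{ in the second}.$$
We choose models such that $f\colon X\to Z$ is a morphism and $(Z,D)$ is as in Section 1. A prime divisor of $X$ is called \emph{exceptional} if its image in $Z$ has codimension at least two. By flattening \cite[Lemma 7.3]{Vi}, we may arrange that all exceptional divisors are contracted by a birational morphism from $X$ to a smooth projective variety. Adding an effective exceptional divisor to $K_X$ then does not change its Iitaka dimension.

\begin{proposition}\label{criterion}
There is a choice of the indices $m_w$ and an effective exceptional $\QQ$-divisor $E$ such that
$$K_X+E\geq f^*(K_{\cZ}+c\chi).$$
If $K_{\cZ}+c\chi$ is big, then $\kappa(X)=z$ in the first case, and $X$ is of general type in the second.
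\end{proposition}

\begin{proof}
We compute away from the exceptional divisors. Let $\cK\subset T_X$ be the kernel of $df$ and put $K_{\cK}:=-c_1(\cK)$. Let $v\subset X$ be a prime divisor mapping onto a divisor $w=\{t=0\}$ of $Z$, and let $m(v)$ be its multiplicity in $f^*w$. If $w\not\subset D$, we put $a_w=0$. \'Etale locally at a general point of $v$, the map $f$ factors through a smooth morphism to the cover $Z_v\to Z$ obtained by extracting an $m(v)$-th root of $t$, and $\cK=T_{X/Z_v}$. Consequently
\begin{equation}\label{canonical}
K_X=f^*K_Z+K_{\cK}+\sum_v\bigl(m(v)-1\bigr)v .
\end{equation}
Let $F_X$ be the extension, by the rule of Section 1, of the Hodge bundle of the variation pulled back to $X$. Near a general point of $v$ it is the pull-back of the corresponding bundle on $Z_v$. Its class is
\begin{equation}\label{chiX}
\chi_X:=c_1(F_X)=f^*\lambda+\sum_v a_{f(v)}\bigl(m(v)\bigr)\,v .
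\end{equation}

Evaluating invariant differentials on vertical vector fields defines a generically surjective rational map $\rho\colon F_X\to\cK^{\vee}$. We claim that $\rho$ has no poles. This is clear along divisors dominating $Z$. Along $v$ we make a further ramified base change $Z'\to Z_v$ over which $A$ has semiabelian reduction. Locally $X\times_{Z_v}Z'$ is smooth over $Z'$, so it maps to the N\'eron model. Hence sections of $F'$ have regular pairing with sections of $\cK$. By (\ref{frame}), applied on $Z_v$, the pairing of a section of $F_X$ with a section of $\cK$ has a pole of order less than one along $v$. It is therefore regular.

Next we prove that
\begin{equation}\label{vertical}
K_{\cK}\geq c\,\chi_X .
\end{equation}
In the first case it suffices to take the determinant of $\rho$. In the second case the kernel $L$ of $\rho$ has rank one, and the determinant of $F_X/L\to\cK^{\vee}$ gives
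\begin{equation}\label{first}
K_{\cK}\geq\chi_X-c_1(L).
\end{equation}
Since $F_X$ is locally pulled back from the base of a smooth morphism with relative tangent bundle $\cK$, its sections can be differentiated along $\cK$. This yields a homomorphism $\cK\otimes L\to F_X/L$, which is the differential of the Gauss map along the fibres. An ample divisor has finite stabilizer, so its Gauss map is generically finite \cite[\S4]{GH}. The determinant of this homomorphism is therefore non-zero, and we obtain
\begin{equation}\label{second}
K_{\cK}\geq g\,c_1(L)-\chi_X .
\end{equation}
Adding $g$ times (\ref{first}) to (\ref{second}) gives (\ref{vertical}).

Finally, we choose $m_w$ to be a positive integer at which the function
$$\varphi_w(m):=\frac{m-1+c\,a_w(m)}{m}$$
is minimal. The minimum exists, because $\varphi_w(m)\geq 1-1/m$, with equality whenever $T_w^m$ is unipotent. Combining (\ref{canonical}), (\ref{chiX}) and (\ref{vertical}), we find that away from exceptional divisors
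$$K_X\geq f^*(K_Z+c\lambda)+\sum_v m(v)\,\varphi_{f(v)}\bigl(m(v)\bigr)\,v\geq f^*\Bigl(K_Z+c\lambda+\sum_w\varphi_w(m_w)\,w\Bigr).$$
By (\ref{classes}), the last class is $f^*(K_{\cZ}+c\chi)$.

If $K_{\cZ}+c\chi$ is big, a multiple of $K_X+E$ dominates the pull-back of an ample divisor. In this situation the easy addition inequality is an equality, so $\kappa(X)$ is the sum of $z$ and the Kodaira dimension of the general fibre.
\end{proof}

\begin{remark}
Since $\varphi_w\geq 0$, the total space of $\Theta$ is of general type whenever $K_Z+\frac{g-1}{g+1}\lambda$ is big. This requires no hypothesis on $z$. On $\overline{\cM}_g$ this class has slope $7-\frac1{g+1}$, to be compared with the slope $7-\frac{10}{12g-25}$ obtained in \cite{FV1} from the antiramification divisor.
\end{remark}

\section{Derivatives of the Hodge bundle}

In this section we prove Theorem \ref{slope}. We fix $\cZ$ and a movable class $\alpha$ on $Z$. For a coherent sheaf $G$ on $\cZ$ we write $\deg G:=c_1(G)\cdot\alpha$, and slopes are taken with respect to this degree. Torsion sheaves have non-negative degree.

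By Kawamata's covering lemma \cite{Ka1}, there is a finite Galois cover $Y\to Z$ with $Y$ smooth, which factors through a flat morphism $Y\to\cZ$, and on which the boundary has normal crossings and the local monodromies are unipotent. The pull-back of $\alpha$ to $Y$ is movable and Galois invariant. Hence the Harder--Narasimhan filtration of a sheaf pulled back from $\cZ$ descends to $\cZ$, and the theory of slopes with respect to movable classes \cite{GKP} applies on $\cZ$. In particular, $\mu^{\min}$ is additive on tensor products modulo torsion.

We use the following form of Deligne's semisimplicity theorem \cite[\S4.2]{D1}, \cite[1.12, 1.13]{D2}. The variation $V_{\CC}$ is a direct sum of polarized complex variations $W$ of types $(1,0)$ and $(0,1)$, each having irreducible monodromy. A variation on an irreducible local system is unique up to a shift of type. The isotypic components of the local system $V_{\QQ}$ are subvariations. The same statements hold after restricting to any smooth subvariety of $U$.

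For such a summand $W$, let $\cW$ be the corresponding summand of the extension $\cV$ on $\cZ$. Let $F_W=F\cap\cW$ be its Hodge subbundle and let $R_W$ be its conductor, defined as in (\ref{classes}). Since $A$ is simple, $V_{\QQ}$ is isotypic, so the local systems $W$ are Galois conjugate to one another. It follows that
\begin{equation}\label{proportion}
R_W=\frac{\rk W}{2g}\,R .
\end{equation}

\begin{lemma}\label{positivity}
Every quotient of $F_W$ has non-negative degree. Every subsheaf of $\cW/F_W$ has degree at most $R_W\cdot\alpha$.
\end{lemma}

\begin{proof}
Let $F'_W\subset\cW'$ be the canonical extensions on $Y$. The bundles $F'_W$ and $(\cW'/F'_W)^{\vee}$ are direct summands of the Hodge bundle on $Y$, hence they are nef \cite{Ka1}. The pull-back of $F_W$ contains $F'_W$ as a subsheaf of full rank, which proves the first assertion.

Likewise, the pull-back of $\cW/F_W$ contains $\cW'/F'_W$. In suitable frames, as in (\ref{frame}), this inclusion is diagonal with entries $t^{\beta}$, where $t$ is a boundary coordinate on $\cZ$ and $0\leq\beta<1$. Each non-zero exponent $\beta$ corresponds to an eigenvalue of the local monodromy different from $1$. Thus the first Chern class of the cokernel is bounded by the pull-back of $R_W$. Since subsheaves of $\cW'/F'_W$ have non-positive degree, the second assertion follows.
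\end{proof}

Let $\cT\subset T_{\cZ}$ be the maximal destabilizing subsheaf and let $\nu$ be its slope. If $\nu\leq0$ there is nothing to prove, so we assume $\nu>0$. Using the Gauss--Manin connection, we define coherent subsheaves of $\cW(*D)$ by
$$G_{-1}:=0,\qquad G_0:=F_W,\qquad G_k:=G_{k-1}+\nabla_{\cT}(G_{k-1})\ \text{ for } k\geq1 .$$
We stress that these sheaves are not saturated. Set $r_k:=\rk(G_k/G_{k-1})$.

\begin{proposition}\label{wronskian}
For every $k\geq1$ one has
$$\nu\sum_{j=1}^k j\,r_j\leq (k+1)\,R_W\cdot\alpha .$$
\end{proposition}

\begin{proof}
We estimate $\deg(G_k/G_0)$ from both sides. By the Leibniz rule, $\nabla$ induces $\OO_{\cZ}$-linear surjections
$$\cT\otimes (G_{j-1}/G_{j-2})\longrightarrow G_j/G_{j-1}.$$
Thus $G_j/G_{j-1}$ is a quotient of $\cT^{\otimes j}\otimes F_W$. The latter sheaf has $\mu^{\min}\geq j\nu$, by Lemma \ref{positivity} and the semistability of $\cT$. Therefore
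$$\deg(G_k/G_0)\geq\nu\sum_{j=1}^k j\,r_j .$$

Now take a chart of $\cZ$ at a general point of a boundary component $\{t=0\}$, with local monodromy $T$ on $W$. The bundle $\cW$ has a frame in which $\nabla=d+\Gamma\,\frac{dt}{t}$, where $\Gamma$ is a constant matrix with eigenvalues in $(-1,0]$. In particular $\rk\Gamma=\rk(T-1)$. The modules
$$M_k:=\cW+t^{-k}\,\OO\otimes\mathrm{Im}(\Gamma)$$
satisfy $\nabla_{\xi}M_k\subset M_{k+1}$ for every holomorphic vector field $\xi$. Hence $G_k\subset M_k$. Since $M_k/\cW$ has length $k\cdot\rk\Gamma$ along $\{t=0\}$, we obtain
$$\deg\bigl(G_k/(G_k\cap\cW)\bigr)\leq k\,R_W\cdot\alpha .$$
On the other hand, $(G_k\cap\cW)/G_0$ is a subsheaf of $\cW/F_W$, so it has degree at most $R_W\cdot\alpha$ by Lemma \ref{positivity}. Adding the two bounds finishes the proof.
\end{proof}

To apply this estimate, we need the derivatives to generate a large subsheaf.

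\begin{proposition}\label{generation}
The summand $W$ can be chosen so that $\sum_{j\geq1}r_j\geq\frac12\rk W$.
\end{proposition}

\begin{proof}
The Lie bracket defines a homomorphism $\bigwedge^2\cT\to T_{\cZ}/\cT$. It vanishes, because the source has $\mu^{\min}\geq2\nu$ and the target has $\mu^{\max}<\nu$. Hence the saturated subsheaf $\cT_Z\subset T_Z$ which agrees with $\cT$ over $U$ is a foliation. Its pull-back to $\cZ$ contains $\cT$ as a subsheaf of full rank, so $\mu^{\min}(\cT_Z)>0$.

By \cite[Theorem 1.1]{CP}, a foliation on a projective manifold with positive minimal slope with respect to a movable class has algebraic leaves. There is thus a dense Zariski open set $U'\subset U$ and a smooth, topologically locally trivial morphism $U'\to S$ with connected fibres, whose relative tangent bundle is $\cT_{|U'}$. Let $\Phi$ be a general fibre. The image $\Pi$ of $\pi_1(\Phi)$ in $\pi_1(U)$ is a normal subgroup.

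Since the variation is maximal and $\dim\Phi>0$, there is a summand $W$ whose Hodge subbundle is not flat along $\Phi$. The same is then true of the complex conjugate summand. Exchanging the two if necessary, we may assume
$$\rk(\cW/F_W)\geq\tfrac12\rk W .$$
It remains to show that $G_k$ has the same rank as $\cW$ for $k\gg0$.

Suppose not. For large $k$, the sheaf $G_k$ is generically stable under $\nabla_{\cT}$. After shrinking $U'$, its annihilator therefore defines a non-zero local subsystem of $W^{\vee}_{|\Phi}$. This subsystem lies in the annihilator of $F_W$, where the flat Hermitian form is definite, so it is unitary. By Clifford's theorem, the restriction of the irreducible representation $W$ to the normal subgroup $\Pi$ is a direct sum of irreducible representations conjugate under $\pi_1(U)$. One of them is unitary, hence all of them are.

An irreducible unitary local system carries a variation with a single Hodge type, and by the uniqueness recalled above it carries no other. The Hodge subbundle of $W_{|\Phi}$ is therefore flat, contrary to the choice of $W$.
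\end{proof}

\noindent\emph{Proof of Theorem \ref{slope}.}
Choose $W$ as in Proposition \ref{generation}. If $r_j=0$, then $r_{j+1}=0$. Hence the non-zero ranks are $r_1,\ldots,r_h$, for some $h\leq\rk(\cW/F_W)\leq g$. Put $S_k:=\sum_{j=1}^k j\,r_j$. Summation by parts and Proposition \ref{wronskian} give
$$\frac{\rk W}{2}\leq\sum_{j=1}^h r_j=\frac{S_h}{h}+\sum_{j=1}^{h-1}\frac{S_j}{j(j+1)}\leq\frac{R_W\cdot\alpha}{\nu}\Bigl(1+\sum_{j=1}^{h}\frac1j\Bigr)\leq\frac{R_W\cdot\alpha}{\nu}\,(2+\log g).$$
Substituting (\ref{proportion}), we find $\nu\leq\frac{2+\log g}{g}\,R\cdot\alpha$. \hfill$\Box$

\section{The Kodaira dimension of families of theta divisors}

Combining Sections 1 and 3, we obtain a lower bound for the canonical class of the base, valid for all $z$ and $g$.

\begin{theorem}\label{adjoint}
Assume that $A$ is simple of maximal variation. For every choice of the indices $m_w$, the class
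$$K_{\cZ}+\frac{16\pi\,z\,(2+\log g)}{g}\ \chi$$
is pseudoeffective.
\end{theorem}

\begin{proof}
For any movable class $\alpha$, Theorem \ref{slope} and Proposition \ref{conductor} yield
$$-K_{\cZ}\cdot\alpha\leq z\,\mu^{\max}_{\alpha}(T_{\cZ})\leq\frac{z(2+\log g)}{g}\,R\cdot\alpha\leq\frac{16\pi z(2+\log g)}{g}\,\chi\cdot\alpha .$$
We conclude by the duality between the pseudoeffective cone and the cone of movable curves \cite{BDPP}.
\end{proof}

\noindent\emph{Proof of Theorem \ref{main}.}
Under hypothesis (\ref{range}), the coefficient of $\chi$ in Theorem \ref{adjoint} is at most $16\pi/51<0.99$. The same hypothesis forces $g>200$, hence the constant $c$ of Section 2 exceeds $0.99$ in both cases. Since $\chi\geq\lambda$ is big, the class $K_{\cZ}+c\chi$ is big for every choice of indices. Both statements now follow from Proposition \ref{criterion}. \hfill$\Box$

\vskip 4pt

\noindent\emph{Proof of Corollary \ref{fibrations}.}
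The generic fibre is birational to a torsor under a simple abelian variety $A$ over $K$. This torsor has finite order, so it admits a finite surjective morphism to $A$. Hence $\kappa(X)$ is at least the Kodaira dimension of the total space of $A$. By Theorem \ref{main}(2), inequality (\ref{range}) cannot hold. \hfill$\Box$

\begin{remark}
Simplicity was used only in (\ref{proportion}). For an arbitrary $A$ of maximal variation, the summand $W$ of Proposition \ref{generation} belongs to a non-isotrivial isotypic factor of $A$, and (\ref{proportion}) holds for that factor. Theorem \ref{main} therefore remains true if (\ref{range}) is satisfied by the dimension of each non-isotrivial isotypic factor.
\end{remark}

We finish with the examples showing that the dimension of the base has to be restricted.

\vskip 4pt

\noindent\emph{Proof of Proposition \ref{example}.}
Set $z=\lfloor g/2\rfloor$, fix a general polynomial $p(x)$ of degree $2g+1$, and consider over $\mathbf A^z$ the family of curves
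$$y^2=p(x)+t_0+t_1x+\cdots+t_{z-1}x^{z-1}.$$
A given curve has only finitely many equations of this form. Indeed, there are finitely many choices for the Weierstrass point at infinity, and the three leading coefficients then determine the coordinate $x$ up to finitely many possibilities. Thus the variation is maximal. The vanishing cycles of the pencil $y^2=p(x)+t_0$ form an $A_{2g}$-configuration spanning the homology of the fibre. The monodromy is therefore irreducible, and the generic Jacobian is simple.

The total space of the theta divisor is dominated, in a generically finite way, by the variety of tuples $\bigl(t,(x_1,y_1),\ldots,(x_{g-1},y_{g-1})\bigr)$ satisfying
$$y_i^2=p(x_i)+t_0+t_1x_i+\cdots+t_{z-1}x_i^{z-1},\qquad i=1,\ldots,g-1 .$$
Fix general values of $x_1,\ldots,x_{g-1}$. The right hand sides, together with the hyperplane at infinity, define $g$ hyperplanes in general position in $\PP^z$. Eliminating $t$, we find that the corresponding fibre is an open subset of a smooth complete intersection of $g-1-z$ diagonal quadrics in $\PP^{g-1}$. Since $2(g-1-z)<g$, this is a Fano variety of dimension $z\geq1$. The variety of tuples is thus uniruled, and so is the total space of the theta divisor. \hfill$\Box$

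\end{document}
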